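# Blow-up of the harmonic map flow on a circle: a short proof by the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dávila, del Pino, Pesce and Wei constructed harmonic map flows from an axially symmetric domain in $\mathbb R^3$ into $S^2$ that blow up on a prescribed circle at a prescribed small time. We give a short proof of their theorem, including the sharp rate and the law of motion of the circle. In place of inner–outer gluing, it uses one explicit barrier for $|\bar\partial u|$, a one-dimensional heat equation for a contour integral, and Brouwer degree.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a smooth bounded domain, invariant under rotations about the $x_3$-axis, and let $r$ be the distance to that axis. Let $\Gamma\subset\Omega$ be a circle with the same symmetry. After a translation, $\Gamma=\{r=r_0,\ x_3=0\}$ with $r_0>0$. Put
$$z=x+iy=(r-r_0)+ix_3,\qquad W(z)=\frac{(2z,\ |z|^2-1)}{1+|z|^2}\in S^2 .$$
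We consider the harmonic map flow into $S^2$:
$$u_t=\Delta_{\mathbb R^3}u+|\nabla u|^2u\ \text{ in }\Omega,\qquad u=e_3\ \text{ on }\partial\Omega,\qquad u(0)=u_0. \tag{1}$$

**Theorem.** *For every sufficiently small $T>0$ there is a smooth, axially symmetric solution of (1) on $\overline\Omega\times[0,T)$ that blows up at time $T$ exactly on $\Gamma$. More precisely, there are $u_*\in H^1(\Omega)\cap C(\overline\Omega)$ and $C^1$ functions $\lambda(t)>0$, $\xi(t)\in\mathbb C$ such that, as $t\uparrow T$:*

1. *$\lambda\to0$, $\xi\to0$, and $u(t)-W\big((z-\xi)/\lambda\big)\to u_*$ in $H^1(\Omega)$ and uniformly.*
2. *$\nabla u$ stays bounded outside every neighbourhood of $\Gamma$, and $|\nabla u(t)|^2\rightharpoonup|\nabla u_*|^2+8\pi\,\mathcal H^1|_\Gamma$ as measures.*
3. *$\lambda(t)\sim\kappa\,(T-t)/\log^2(T-t)$ for some $\kappa>0$.*
4. *$r_0+\xi(t)=\sqrt{r_0^2+2(T-t)}+O\big((T-t)^{6/5}\big)$.*

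### Previous work

This is Theorem 1 of Dávila, del Pino, Pesce and Wei [1], together with the finer asymptotics stated after it there. To my knowledge, theirs is the only previous proof. It uses inner–outer gluing, and takes three main tools from the long planar construction of Dávila, del Pino and Wei [2]: the linear theory around the bubble, weighted heat estimates, and the approximate inversion of a nonlocal operator.

For planar corotational maps, Chang, Ding and Ye [3] proved blow-up by barriers. The rate was predicted by van den Berg, Hulshof and King [4] and realized by Raphaël and Schweyer [5]. The corotational reduction to a scalar equation is not available around $\Gamma$.

### What is new

The proof is new. It does not linearize around the bubble, invert a nonlocal operator, or use any result of [1] or [2]. It has four steps.

- The maximum principle keeps $\bar\partial u$ small. The similarity principle then shows that $u$ is a single bubble up to an error that is small in $W^{1,12}$ (§§2–3).
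- An explicit barrier shows that $\bar\partial u$ is smaller still near the bubble (§4).
- This bound acts as a Neumann condition for a one-dimensional heat equation. Two weighted integrals of its solution give ODEs for the scale and phase of the bubble (§5).
- A degree argument in $\mathbb C^3$ selects the initial datum (§6).

Sections 4 and 5 contain the main new ideas. Section 7 is needed only for assertion 4.

Several ingredients come from elsewhere. The Bochner formula for $\bar\partial u$ was used for the flow on surfaces by Liu and Yang [6]. Song and Waldron [7] derived from it a uniform bound on $\bar\partial u$, and He, Li and Song [8] refined the resulting upper bound on the scale of a given singularity. The similarity principle is due to Carleman, Bers and Vekua; for its matrix form see [9]. The shooting argument is Ważewski's, as used for blow-up by Merle and Zaag [10]. The term $\bar z$ in our initial data plays the role of the background field in [1, 2].

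### Standard facts used

**(F1)** If $u_0$ is smooth and equals $e_3$ near $\partial\Omega$, then (1) has a unique smooth local solution. It continues as long as $\nabla u$ is bounded. On compact time intervals it depends continuously on $u_0$ in $C^1$. See [11].

**(F2)** In space dimension at most 3, the parabolic Hölder norm $C^{7/6,7/12}$ of a function $f$ is controlled by the space-time $L^6$ norms of $f$ and $(\partial_t-\Delta)f$ and the $C^2$ norm of the initial value. This holds globally if $f$ vanishes on the lateral boundary, and otherwise on smaller cylinders. The constants are uniform for time intervals of length at most 1. The initial value is not needed at a fixed positive distance from the initial time. This is the $W^{2,1}_6$ estimate and embedding [12, Chapters II and IV].

**(F3)** On a disc, the Cauchy transform $\mathcal C$ is a right inverse of $\partial_{\bar z}$ and is bounded from $L^\infty$ to $W^{1,12}\subset C^{5/6}$ [13, Chapter I].

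### Notation

Let $B_\rho=\{|z|<\rho\}\subset\mathbb C$, and let $\Omega_\rho$ be the part of $\overline\Omega$ where $|z|\ge\rho$. By parabolic scaling, assume that the solid torus $|z|\le5$ lies in $\Omega\cap\{r\ge1\}$. From now on $\Delta$ is the Laplacian in $z$. For axially symmetric maps, (1) reads
$$Pu=|\nabla u|^2u,\qquad P=\partial_t-\Delta-r^{-1}\partial_x .$$
Set
$$\tau=T-t,\quad \sigma=\log(1/\tau),\quad\sigma_0=\log(1/T),\quad \mu=\tau/\sigma^2,\quad R=4\tau\sigma .$$
A dot denotes $d/dt$, and a prime denotes $d/d\sigma=\tau\,d/dt$.

Implicit constants are independent of $T$, $t$ and the shooting parameter $\alpha$ below. The symbol $o(1)$ means uniformly small as $T\to0$. We fix a smooth cutoff $0\le\chi\le1$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$.

## 2. The antiholomorphic derivative

We use the stereographic coordinate
$$v=\frac{u_1-iu_2}{1+u_3}\in\mathbb C\cup\{\infty\}.$$
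Then $e_3$ corresponds to $0$, and $W((z-\xi)/\lambda)$ corresponds to $\lambda/(z-\xi)$. Multiplication by $i$ corresponds to $JX=-u\times X$. Define
$$\psi=u_x+Ju_y,\qquad w=|\psi|=\frac{4|v_{\bar z}|}{1+|v|^2}.$$

We need three consequences of the flow equation on $B_4$. Let $D$ be the covariant derivative, which commutes with $J$. First, $u_t=D_x\psi-D_y(J\psi)+r^{-1}u_x$, so
$$u_t=\partial_x\psi-\partial_y(J\psi)+O\big((1+w)|\nabla u|\big). \tag{2}$$

Second, the curvature of $S^2$ is $\mathrm{Rm}(X,Y)=-\langle JX,Y\rangle J$, and $2\langle Ju_x,u_y\rangle=|\nabla u|^2-w^2$. Differentiating the equation therefore gives
$$\begin{aligned}(D_t-D_x^2-D_y^2-r^{-1}D_x)\psi&=\mathrm{Rm}(u_x,u_y)(u_y-Ju_x)-r^{-2}u_x\\&=-\tfrac12(|\nabla u|^2-w^2)\psi-r^{-2}u_x .\end{aligned}$$
By Kato's inequality and $|\nabla u|\le\frac14|\nabla u|^2w+1/w$,
$$Pw+\tfrac14|\nabla u|^2w\le 2/w\qquad\text{where }0<w\le1. \tag{3}$$

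Third, $Pv=-8\bar v\,v_zv_{\bar z}/(1+|v|^2)$, so
$$|v_t-\Delta v|\lesssim|\nabla u|\qquad\text{where }|v|\le1\text{ and }w\le1. \tag{4}$$

A *bubble* is a map $U$ with coordinate $b+p/(z-a)$, where $p\ne0$ and $|b|$ is small. It satisfies $\int_{\mathbb C}|\nabla U|^2=8\pi$ and
$$|\nabla U|=\frac{\sqrt8\,|p|}{|z-a|^2+|p+b(z-a)|^2}\asymp\frac{|p|}{(|z-a|+|p|)^2}. \tag{5}$$

**Lemma 1.** *Let $\varepsilon$ be small and let $u:\overline B_4\to S^2$ be smooth. Suppose that $w\le\varepsilon$ on $B_4$, that $|u-e_3|\le\varepsilon$ on $B_4\setminus B_2$, and that $v$ has degree one over $\infty$. Then there is a bubble $U$ with $|a|\le5/2$ and $|b|+|p|\lesssim\varepsilon$ such that*
$$\|\nabla(u-U)\|_{L^{12}(B_3)}\lesssim\varepsilon,\qquad |u-U|\lesssim\varepsilon\,(|z-a|+|p|)^{5/6}\ \text{ on }B_3. \tag{6}$$

*Proof.* Put $A_1=v_{\bar z}/(1+|v|^4)$ and $A_2=\bar v^2A_1$. These functions are $O(\varepsilon)$. Writing them in terms of $1/v$ shows that they extend smoothly across the poles of $v$. We have $v_{\bar z}=A_1+A_2v^2$, which means that
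$$(\partial_{\bar z}-A)\binom v1=A_2v\binom v1,\qquad A=\begin{pmatrix}0&A_1\\-A_2&0\end{pmatrix}.$$
Near a pole the same holds for the vector $(1,1/v)$, with factor $-A_1/v$.

By (F3), the equation $G=I+\mathcal C(AG)$ can be solved by a Neumann series. Then $G_{\bar z}=AG$ and $\|G-I\|_{W^{1,12}}\lesssim\varepsilon$. Let matrices act on the sphere as Möbius maps. The $\bar z$-derivative of $G^{-1}\binom v1$ is a multiple of that vector, and likewise near the poles. Hence $f=G^{-1}\cdot v$ is meromorphic.

The function $f$ is $O(\varepsilon)$ on $B_4\setminus B_2$. Deforming $G$ linearly to $I$ shows that $f$ has exactly one pole, which is simple. Thus $f=f_0+p_1/(z-a_1)$ with $a_1\in B_2$ and $f_0$ holomorphic. Cauchy's formula gives $|p_1|+\|f_0\|_{C^1(B_3)}\lesssim\varepsilon$. Set
$$G_1=G\begin{pmatrix}1&f_0\\0&1\end{pmatrix},\qquad g=G_1\,G_1(a_1)^{-1},\qquad V=G_1(a_1)\cdot\frac{p_1}{z-a_1}.$$
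Then $v=g\cdot V$. Moreover $V=b+p/(z-a)$ with $b=O(\varepsilon)$, $p=p_1(1+O(\varepsilon))$ and $a=a_1+O(\varepsilon|p|)$. Let $U$ be this bubble.

The Möbius action is smooth, so
$$|u-U|\lesssim|g-I|\lesssim\varepsilon|z-a_1|^{5/6},\qquad|\nabla(u-U)|\lesssim|\nabla g|+|g-I|\,|\nabla U| .$$
By (5), the last term is $O\big(\varepsilon|p|(|z-a|+|p|)^{-7/6}\big)$, which has $L^{12}$ norm $O(\varepsilon)$. ∎

We will never differentiate $a,b,p$ in time. To obtain differentiable parameters, fix a smooth function $k\ge0$ on $S^2$ that depends only on $u_3$, vanishes for $u_3\ge0$, and has $\int_{\mathbb C}k(W)=1$. Define
$$\lambda^2=\int_{B_3}k(u),\qquad \xi=\lambda^{-2}\int_{B_3}z\,k(u).$$

Suppose that the conclusion of Lemma 1 holds, and let $U^0$ be the bubble $p/(z-a)$. The function $k(U^0)$ is radial about $a$ and has integral $|p|^2$. Both $k(u)$ and $k(U^0)$ vanish outside the disc $|z-a|\le2|p|$. Inside it they differ by $O(|b|+|p|^{5/6})$. Therefore
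$$\big|\lambda-|p|\big|+|\xi-a|\lesssim\big(|b|+|p|^{5/6}\big)|p|. \tag{7}$$

## 3. Initial data and first estimates

For $\alpha\in\mathbb C^3$ with $|\alpha|\le3/2$, put
$$p_0=\mu(0)(1+\alpha_1/4),\qquad a_0=T\sigma_0\,\alpha_2,\qquad b_0=T^{1/4}\alpha_3 .$$
Let $u$ be the solution of (1) whose initial value has coordinate
$$v_0=\chi(|z|)\Big[b_0+\frac{p_0}{z-a_0}-\big(1-\chi(T^{-3/4}|z|)\big)\frac{\bar z}{4\sigma_0}\Big].$$
It is axially symmetric by uniqueness. Initially $w\lesssim1/\sigma_0$, and $w=0$ for $|z|\le T^{3/4}$.

Call $[0,t_1]\subset[0,T)$ a *good interval* if the solution exists on it and satisfies
$$\|u-e_3\|_{C^1(\Omega_2)}\le1/\sigma_0,\qquad \mu/2\le\lambda\le2\mu,\qquad|\xi|\le2\tau\sigma. \tag{G}$$
At $t=0$, the estimates (6) hold with $(a,b,p)=(a_0,b_0,p_0)$ and $\varepsilon=1/\sigma_0$, and we use these parameters. By (7), all inequalities in (G) are then strict at $t=0$.

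**Lemma 2.** *On a good interval the following hold.*

- **(a)** *$w\lesssim1/\sigma_0$ on $B_4$. At each time Lemma 1 applies with $\varepsilon\asymp1/\sigma_0$, and $|p|\asymp\mu$, $|a|\le3\tau\sigma$.*
- **(b)** *$\|u-e_3\|_{C^1(\Omega_2)}\lesssim T^{1/6}$.*
- **(c)** *$|\dot\xi|\lesssim1$.*
- **(d)** *$|\nabla u|\gtrsim\mu/(|z-\xi|+\mu)^2$ for $|z-\xi|\le\tau\sigma$.*

*Proof.* (a) The bound on $w$ holds initially, and by (G) it holds on $B_4\setminus B_2$. By (3), $P(w^2)\le4$ where $0<w\le1$. The maximum principle gives $w^2\le C\sigma_0^{-2}+4t$ as long as $w\le1$, and hence throughout. The degree is one initially and is preserved by homotopy. The bounds on $p$ and $a$ follow from (7).

(b) By (5), (6) and (G), $\|\nabla u\|_{L^{12}(\Omega_1)}\lesssim1$. Also $\|u_0\|_{C^2(\Omega_1)}\lesssim1$. The function $f=(1-\chi(|z|))(u-u_0)$ has zero initial and boundary values, and $f$ and $Pf$ are bounded in $L^6(\Omega)$ at each time. Their space-time norms are thus $O(T^{1/6})$. Apply (F2), noting that $u_0=e_3$ on $\Omega_2$.

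(c) We have $\lambda^2\dot\xi=\int(z-\xi)\,dk(u)[u_t]$. Insert (2) and integrate by parts. Since $\|\nabla u\|_{L^2(B_3)}\lesssim1$,
$$\lambda^2|\dot\xi|\lesssim\int_{|z-a|\le2|p|}\big(1+\mu|\nabla u|\big)\lesssim\mu^2 .$$

(d) Fix such a point and time, and rescale parabolically around it by $\mu=\mu(t)$. Call the rescaled maps $\hat u$ and $\hat U$. Since $\mu$ decreases, (5) and (6) give $\|\nabla u\|_{L^{12}(B_3)}\lesssim\mu(t)^{-5/6}$ at all earlier times. So $\nabla\hat u$ is bounded in $L^{12}$ at each of those times. The rescaled initial value is bounded in $C^2$.

By (F2), $\hat u-\hat U$ is bounded in $C^{7/6}$ on the unit disc at time $t$. By (6), it is $O((\tau\sigma)^{5/6})$ there. Interpolation gives $|\nabla(\hat u-\hat U)|\lesssim(\tau\sigma)^{5/42}$. This is negligible compared with $|\nabla\hat U|\gtrsim\sigma^{-6}$, so (5) and (7) give the claim. ∎

## 4. The barrier

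The potential $|\nabla u|^2$ in (3) makes the bubble absorb $w$. The next lemma quantifies this.

**Lemma 3.** *On a good interval,*
$$w\lesssim\sigma^{-3/2}\ \text{ for }|z|\le R,\qquad w\lesssim\sigma^{-3/4}(1+|z|^2/\tau)\ \text{ for }|z|\le1 .$$

*Proof.* We work in the cylinder $|z|\le T^{1/4}$. Let $d=|z-\xi(t)|$. Choose a smooth nondecreasing function $j$ with $j=1/2$ near $0$ and $j(s)=s$ for $s\ge1$. Put $\varrho=\mu\,j(d/\mu)\asymp d+\mu$, and define
$$L=-\log(d^2+\tau),\qquad\ell=2\log\varrho,\qquad h=\ell+2L+5\log L,\qquad H=L^{-7/4}h .$$
Note that $L\ge\sigma_0/3$ is large. We show that $w<H$.

*Size of $h$.* We have
$$e^h=\frac{\varrho^2L^5}{(d^2+\tau)^2}. \tag{8}$$
If $d^2\ge\tau$, then $\varrho=d$ and $h\ge L$. If $d^2\le\tau$, then $L\ge\sigma-1$, and $\varrho\ge\mu/2$ gives $e^h\ge L/17$. Also $\varrho^2\le d^2+\tau$. Hence
$$\log L-3\le h\le L+5\log L. \tag{9}$$

*The differential inequality.* By Lemma 2(c) and $-\Delta L=4\tau e^{2L}\ge0$,
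$$PL\ge(1-Cd)e^L\ge\tfrac12e^L,\qquad|\nabla L|^2+|\nabla L||\nabla\ell|\lesssim e^L .$$
Since $\ell$ is harmonic for $d>\mu$, and $\dot\xi$ and $\dot\mu$ are bounded,
$$|P\ell|\lesssim\mu^{-2}\mathbf 1_{\{d\le\mu\}}+1/\varrho .$$
For $d\le\tau\sigma$ we have $\varrho^3\le\mu^2$, so the right side is $O(|\nabla u|^2)$ by Lemma 2(d). For $d>\tau\sigma$ it equals $(d+\tau/d)e^L=o(1)e^L$.

Regard $H$ as a function of $(L,\ell)$. Then $H_\ell=L^{-7/4}$ and $H_{\ell\ell}=0$. By (9),
$$L^{7/4}H_L=2+\frac5L-\frac{7h}{4L}\ge\frac15,\qquad L^{7/4}\big(|H_{LL}|+|H_{L\ell}|\big)\lesssim\frac1L .$$
The chain rule reads
$$PH=H_L\,PL+H_\ell\,P\ell-H_{LL}|\nabla L|^2-2H_{L\ell}\nabla L\cdot\nabla\ell .$$
As $h$ is large, it follows that
$$L^{7/4}\big(PH+\tfrac14|\nabla u|^2H\big)\ge\big(\tfrac1{10}-o(1)\big)e^L+\big(\tfrac h4-C\big)|\nabla u|^2\ge\tfrac1{20}e^L .$$
Since $1/H\le L^{7/4}$, we obtain
$$PH+\tfrac14|\nabla u|^2H>2/H. \tag{10}$$

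*Comparison.* On the parabolic boundary $L\le\sigma_0$, and at each point either $w=0$ or $d\ge T^{3/4}/2$. In the second case (8) gives $h\ge L/2$, so $H\ge\frac12\sigma_0^{-3/4}>w$ by Lemma 2(a). Thus $w<H$ on the parabolic boundary. At a first interior point with $w=H$ we would have $P(w-H)\ge0$, contradicting (3) and (10). So $w<H$ throughout the cylinder.

For $|z|\le R$ we have $L\ge\sigma-1$ and $e^h\lesssim\sigma^7$. Hence $H\lesssim\sigma^{-7/4}\log\sigma$, which proves the first bound. For $|z|\le\tau^{1/4}$ we have $L\ge\sigma/3$, so $H\lesssim\sigma^{-3/4}$. For $|z|\ge\tau^{1/4}$ the second bound follows from $w\le1$. ∎

## 5. The equations of motion

Throughout this section we work on a good interval. For $R\le|z|\le2$ we have $|z-a|\asymp|z|$ and $|v|\le1$. By (5), (6) and Hölder's inequality,
$$v=b+\frac p{z-a}+O(|z|^{5/6}),\qquad\int_{\rho\le|z|\le2\rho}|\nabla u|\lesssim\mu+\rho^{11/6}\quad(R\le\rho\le1). \tag{11}$$

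Consider the contour integral
$$m(s,t)=\frac1{2\pi i}\oint_{|z|^2=s}v\,dz,\qquad R^2\le s\le1 .$$
By Stokes' theorem, $m_s$ is the mean of $v_{\bar z}$ over the circle. So (11) and Lemma 3 give
$$m(R^2,t)=p+O(R^{11/6}),\qquad|m_s(R^2,t)|\lesssim\sigma^{-3/2},\qquad|m_s|\lesssim\sigma^{-3/4}(1+s/\tau). \tag{12}$$

The function $m(|z|^2,t)/z$ is the angular Fourier component of $v$ of order $-1$, and its Laplacian is $4sm_{ss}/z$. Hence (4) and (11) give
$$m_t=4s\,m_{ss}+q,\qquad\int_{\rho^2}^{4\rho^2}|q|\,ds\lesssim\rho\,(\mu+\rho^{11/6})\quad(R\le\rho\le1), \tag{13}$$
where $q$ is extended by zero for $s>1$.

Put $K_\theta(s)=\theta^{-2}e^{-s/(4\theta)}$ and $\theta_*=\tau\sigma^{-1/2}$. Define
$$F(t,\theta)=\int_{R^2}^1mK_\theta\,ds,\qquad\beta(t)=-\tfrac14F(t,\tau),\qquad Y(t)=\int_{R^2}^1m\,e^{-s/(4\theta_*)}\,\frac{ds}s .$$

**Lemma 4.** *We have $\beta(0)=\sigma_0^{-1}+O(\sigma_0^{-2})$, and*
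$$\beta'=-p/\tau+O(\tau^{1/3}),\qquad Y=\sigma p+O(\tau\sigma^{-5/4}),\qquad\dot Y=-\beta+O(\sigma^{-5/4}).$$

To leading order these equations are solved by $\beta=1/\sigma$ and $p=\tau/\sigma^2$. This is the source of the blow-up rate.

*Proof.* All terms coming from $s\ge1$ are exponentially small in $1/\theta$, and we absorb them in the errors.

*Step 1: the equation for $\beta$.* Since $\partial_\theta K_\theta=(4sK_\theta)_{ss}$, integration by parts gives
$$\Psi:=(\partial_t-\partial_\theta)F=\Big[4sK_\theta m_s-(4sK_\theta)_s\,m\Big]_{R^2}^1-2R\dot R\,(mK_\theta)\big|_{s=R^2}+\int_{R^2}^1qK_\theta\,ds .$$
Let $\tau^{3/2}\le\theta\le\tau$. By (12), the boundary terms equal
$$\theta^{-2}\big(4p+O(R^{11/6}+\mu R^2/\theta)\big).$$
Summing (13) over dyadic $\rho$ bounds the integral by $C\theta^{-2}(\mu\theta^{1/2}+\theta^{17/12})$. A $\theta$-derivative falls only on the kernels, and costs a factor $O(\theta^{-1}(1+s/\theta))$ in these bounds. Thus
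$$\theta^2\Psi=4p+O(\tau^{4/3}),\qquad|\partial_\theta\Psi|\lesssim\mu\,\theta^{-3}. \tag{14}$$
Since $\beta'=-\frac\tau4\Psi(t,\tau)$, the equation for $\beta$ follows.

*Step 2: dependence on $\theta$.* The explicit initial datum gives
$$m(s,0)\mathbf 1_{\{s\ge R^2\}}=-\frac s{4\sigma_0}+O(\mu(0))\qquad(0\le s\le1).$$
Also $\int_0^\infty sK_\theta\,ds=16$ for every $\theta$. So for $\theta\le T$,
$$F(0,\theta)=-4/\sigma_0+O(\mu(0)/\theta),\qquad|\partial_\theta F(0,\theta)|\lesssim\mu(0)\,\theta^{-2}. \tag{15}$$
This gives the value of $\beta(0)$.

Now let $\theta_*\le\theta\le\tau$. Integrating along characteristics,
$$\partial_\theta F(t,\theta)=\partial_\theta F(0,\theta+t)+\int_0^t\partial_\theta\Psi(t-\eta,\theta+\eta)\,d\eta .$$
Estimate (14) applies because $(\tau+\eta)^{3/2}\le\theta+\eta\le\tau+\eta$. Since $\mu/\tau^{3/2}$ increases with time, $\mu(t-\eta)\le\mu(t)(1+\eta/\theta)^{3/2}$. Hence (14) and (15) yield $|\partial_\theta F(t,\theta)|\lesssim\mu(t)\theta^{-2}$. Integrating from $\theta_*$ to $\tau$, we get
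$$F(t,\theta_*)=-4\beta+O(\mu/\theta_*)=-4\beta+O(\sigma^{-3/2}). \tag{16}$$

*Step 3: the formulas for $Y$.* By (12), $|m(s,t)-m(R^2,t)|\lesssim\sigma^{-3/4}s(1+s/\tau)$. Also
$$\int_{R^2}^1e^{-s/(4\theta_*)}\frac{ds}s=\log\frac{\theta_*}{R^2}+O(1)=\sigma+O(\log\sigma).$$
Therefore $Y=\sigma p+O(\mu\log\sigma+\sigma^{-3/4}\theta_*)=\sigma p+O(\tau\sigma^{-5/4})$.

There are three contributions to $\dot Y$. Differentiating $R$ and $\theta_*$ gives
$$O\big(\tau^{-1}(\mu+\sigma^{-3/4}\theta_*)\big)=O(\sigma^{-5/4}).$$
By dyadic summation, the term $q$ in (13) gives $O(\mu/R+\theta_*^{5/12})=O(\sigma^{-3})$. The remaining contribution is
$$\int_{R^2}^14m_{ss}\,e^{-s/(4\theta_*)}ds=\Big[(4m_s+m/\theta_*)e^{-s/(4\theta_*)}\Big]_{R^2}^1+\tfrac14F(t,\theta_*).$$
By (12) and (16), this equals $-\beta+O(\sigma^{-3/2})$. ∎

Set $N=\sigma Y/\tau$ and $S=\sigma\beta+Y/\tau$. Then
$$N'=N+N/\sigma+\sigma\dot Y,\qquad S'=(\beta+\dot Y)+(\sigma\beta'+Y/\tau).$$
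Lemma 4 and $|p|\asymp\mu$ give
$$N=p/\mu+O(\sigma^{-1/4}),\qquad N'=N-S+O(\sigma^{-1/4}),\qquad S'=O(\sigma^{-5/4}). \tag{17}$$
The last error is integrable in $\sigma$. Since $S=1+O(1/\sigma_0)$ at $t=0$, we have $S=1+o(1)$ throughout the good interval.

We also need to follow $b$. Fix $\varphi\in C_c^\infty(\{1<|z|<2\})$ with integral 1. Put $\varphi_\tau=\tau^{-1}\varphi(z/\sqrt\tau)$ and $c(t)=\int v\varphi_\tau$. By (11), $v-b=O(\tau^{5/12})$ on the support of $\varphi_\tau$. Also
$$\dot c=\int(v-b)(\partial_t+\Delta)\varphi_\tau+\int(v_t-\Delta v)\varphi_\tau .$$
So (4) and (11) give
$$c=b+O(\tau^{5/12}),\qquad c'=O(\tau^{5/12}). \tag{18}$$

## 6. Shooting, and proof of assertions 1–3

On a good interval define
$$Z=\Big(4(N-1),\ \frac\xi{\tau\sigma},\ \frac c{\tau^{1/4}}\Big)\in\mathbb C^3 .$$
It is built from integrals of the solution, so it is continuous in $(\alpha,t)$ and $C^1$ in $t$. By (7), (17), (18) and Lemma 2(c),
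$$Z|_{t=0}=\alpha+o(1),\qquad Z'=(Z_1,\ Z_2,\ \tfrac14Z_3)+o(1). \tag{19}$$

**The interval stays good while $|Z|\le1$.** If $|Z|\le1$ at some time of a good interval, then all inequalities in (G) are strict at that time. Indeed, the first is strict by Lemma 2(b). By (7) and (17), $|\lambda/\mu-1|\le\frac14+o(1)$. Finally, $|\xi|\le\tau\sigma$.

Moreover, suppose that (G) holds on $[0,t_2)$ with $t_2<T$. Then $\nabla u$ is bounded in $L^{12}(\Omega)$ on this interval. By (F2) it is bounded, and by (F1) the solution continues past $t_2$.

So each $\alpha$ falls into one of two cases:

- **(A)** The solution exists and satisfies (G) and $|Z|<1$ on all of $[0,T)$.
- **(B)** There is a first time $t_\alpha\in[0,T)$ at which $|Z|\ge1$, and (G) holds strictly on an interval slightly longer than $[0,t_\alpha]$.

**Case (A) occurs.** Suppose that (B) holds for every $\alpha$. By (19), $(|Z|^2)'\ge\frac12-o(1)>0$ whenever $|Z|=1$. Together with (F1), this makes $t_\alpha$ continuous in $\alpha$. Thus $\alpha\mapsto Z(t_\alpha)$ is a continuous map from the ball $|\alpha|\le3/2$ to $\mathbb C^3\setminus\{0\}$.

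On the boundary sphere $t_\alpha=0$, so the map there is $\alpha+o(1)$ and has degree one. It must therefore vanish somewhere in the ball, a contradiction.

Fix an $\alpha$ in case (A).

**The parameters.** By (17), $S$ converges as $t\uparrow T$ to a limit $S_\infty\neq0$, and
$$(N-S_\infty)'=N-S_\infty+O(\sigma^{-1/4}).$$
Since $N$ is bounded, integration from $\sigma=\infty$ gives $N-S_\infty=O(\sigma^{-1/4})$. Hence $p/\mu\to S_\infty$. Also $|\xi|\le\tau\sigma$, and $b=O(\tau^{1/4})$ by (18).

A constant rotation of the target about $e_3$ preserves the equation and the boundary condition. It multiplies $v,p,b$ by a unit complex number and leaves $a,\lambda,\xi$ unchanged. We may therefore assume that $p/\mu\to\kappa>0$. By (7),
$$p/\lambda\to1,\qquad(a-\xi)/\lambda\to0,\qquad b\to0. \tag{20}$$
In particular, assertion 3 holds.

**The profile.** For each $\rho>0$, (5), (6) and (G) bound $\nabla u$ in $L^{12}(\Omega_\rho)$ up to time $T$. By (F2) and a cutoff, $u(t)$ converges in $C^1$ on compact subsets of $\overline\Omega\setminus\Gamma$. Write the limit as $e_3+u_*$.

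On $B_3$, the difference $u-U$ is bounded in $W^{1,12}$ and converges to $u_*$ locally in $C^1$ away from $0$. By Hölder's and Morrey's inequalities, it converges in $H^1(B_3)$ and uniformly.

By (20) and scale invariance, $U-W((z-\xi)/\lambda)$ tends to zero uniformly, and its gradient tends to zero in $L^2(\mathbb C)$. On $\Omega_2$, the map $W((z-\xi)/\lambda)$ tends to $e_3$ in $W^{1,\infty}$. This proves assertion 1, with $u_*\in H^1(\Omega)\cap C(\overline\Omega)$.

Finally, the gradient of $W((z-\xi)/\lambda)$ tends weakly to zero in $L^2$, and its square tends to $8\pi\delta_0$ in the $z$-plane. Assertion 2 follows. In particular, the singular set at time $T$ is exactly $\Gamma$. ∎

## 7. Proof of assertion 4

Let $E=\frac12|\nabla u|^2$, and let $\Theta_{ij}=\partial_iu\cdot\partial_ju-E\delta_{ij}$ be the stress tensor in the variables $(x,y)$. The equation gives $r\,u_t\cdot\partial_ju=\partial_i(r\Theta_{ij})+E\,\partial_jr$. Hence, for $\phi\in C_c^\infty(B_1)$, we have the usual local energy identity (compare [7]):
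$$\frac d{dt}\int E\phi\,r=-\int|u_t|^2\phi\,r+\int r\,\Theta_{ij}\partial_{ij}\phi-\int E\,\phi_x. \tag{21}$$

Fix $t$, freeze $\tau=T-t$ and $\sigma$, and put $\phi_0=\chi(|z|/\sqrt\tau)$ and $\phi_1=z\phi_0$. Let $E_U$ be the energy density of $U$. Note that $\|\nabla U\|_{L^{12/11}}\lesssim|p|^{5/6}$. At every time in $[t,T)$, (5), (6) and Hölder's inequality give
$$\int_{|z|\le2\sqrt\tau}|E-E_U|+\int_{|z|\ge\sqrt\tau}E_U\lesssim\tau^{5/6}. \tag{22}$$
We also have $\int E_U=4\pi$ and $\int|z|E_U\lesssim\tau\sigma$. By (5), $E_U=(1+O(\tau^{1/4}))E_{U^0}$, and $E_{U^0}$ is radial about $a$. By (7), $a=\xi+O(\tau^{5/4})$. So at all these times
$$\int E\phi_0r=4\pi r_0+O(\tau^{5/6}),\qquad\int E\phi_1r=4\pi r_0\,\xi+O(\tau^{6/5}).$$

The functions $\nabla\phi_0$ and $\nabla^2\phi_1$ are supported in $\sqrt\tau\le|z|\le2\sqrt\tau$, and $|\Theta|\lesssim E$. By (22), the last two terms of (21) therefore add up to $O(\tau^{-1/6})$ for $\phi_0$, and to $-4\pi+O(\tau^{1/3})$ for $\phi_1$.

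Integrate (21) over $[t,T)$. With $\phi_0$ we get
$$\int_t^T\!\!\int|u_t|^2\phi_0\,r\lesssim\tau^{5/6}.$$
With $\phi_1$, using $|\phi_1|\le2\sqrt\tau\,\phi_0$ and $\xi\to0$, we then get
$$-4\pi r_0\,\xi(t)=-4\pi\tau+O(\tau^{6/5}).$$
Since $\sqrt{r_0^2+2\tau}=r_0+\tau/r_0+O(\tau^2)$, this is assertion 4. ∎
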